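\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem, bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Zloop}{Z^{\mathrm{loop}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Wave Equation for the Squashed $\mathcal N=2^*$ Partition Function]{A Wave Equation for the $\mathcal N=2^*$ Partition Function on the Squashed Four-Sphere}
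\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $SU(N)$ $\mathcal N=2^*$ partition function on the squashed four-sphere to first order around the mass at which it is independent of the squashing. The result holds for every $N$, every squashing parameter $b$ and every instanton number. It is an explicit lattice sum, and it satisfies a wave equation in which $\log b$ is the time and the coupling $\tau$ is the position. As a consequence, we prove the relation between mass, squashing and coupling derivatives put forward by Chester--Green--Pufu--Wang--Wen, and we extend it to an infinite sequence of relations.

The proof uses localisation on moduli spaces of framed sheaves on $\PP^2$ to express all instanton terms through one function of two variables. We show that this function solves a Klein--Gordon equation, and we recover it from its limits along the coordinate axes.
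\end{abstract}

\maketitle

\section{Introduction}

Nekrasov's partition function \cite{Nek,NY} is a generating series of equivariant integrals over moduli spaces of framed sheaves on $\PP^2$. Integrating the Chern polynomial of the tangent bundle gives the instanton part of the $\mathcal N=2^*$ gauge theory, which is a mass deformation of $\mathcal N=4$ Yang--Mills theory. By work of Pestun \cite{Pe} and Hama--Hosomichi \cite{HH}, two copies of this series combine into a partition function $\Z(m,b,\tau)$ for the squashed four-sphere. Here $m$ is the mass, $b>0$ is the squashing parameter, and the coupling $\tau$ lies in the upper half plane $\HH$.

The derivatives of $\F=\log\Z$ at $m=0$, $b=1$ have been studied intensively, because they compute integrated correlators of the $\mathcal N=4$ theory (e.g.\ \cite{BCPW,CP,CGPWW1,DGW}). Chester--Green--Pufu--Wang--Wen \cite{CGPWW2} put forward three linear relations among the derivatives of order at most four. Two of them follow from the observation of Minahan--Naseer--Thull \cite{MNT} that $\Z$ does not depend on $b$ at the special mass $m=\pm\frac i2(b-b^{-1})$. The remaining one is
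\begin{equation}\label{eq: relation}
\Big(3\,\partial_b^2\partial_m^2-\partial_m^4-16(\im\tau)^2\,\partial_\tau\partial_{\bar\tau}\partial_m^2\Big)\F\,\Big|_{m=0,\,b=1}=-4(N^2-1).
\end{equation}
It trades derivatives in $b$ for the hyperbolic Laplacian in $\tau$. On the field theory side, Chester--Dempsey--Pramanik--Pufu \cite{CDPP} recently argued that the constraints which squashing imposes on the four-point function follow from those known on the round sphere. To our knowledge, \eqref{eq: relation} has not been proved from the localisation formula for all $N$ and all instanton numbers.

In this paper, we prove \eqref{eq: relation} by showing that it is the value at $b=1$ of a differential equation which holds for all $b$. The unknown in this equation is the mass derivative of $\F$ at the special mass. We also find this derivative in closed form. It is a one-parameter deformation of a lattice sum of the kind conjectured by Dorigoni--Green--Wen \cite{DGW} for the round sphere.

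Throughout, $N\geq2$ is fixed. We write $\tau=\tau_1+iy$ and $q=e^{2\pi i\tau}$, and we set
\[
\sigma=\log b,\qquad Q=b+b^{-1},\qquad \delta=\tfrac12(b-b^{-1})=\sinh\sigma,\qquad \nu=m^2+\delta^2 .
\]
The special mass is $\nu=0$. We take $\nu$ real with $\nu>-1$, so that $m$ is real or imaginary and $|\im m|<Q/2$. The partition function has two ingredients.

\begin{itemize}[leftmargin=2em]
\item[(a)] \emph{Instantons.} Let $M(N,k)$ be the moduli space of framed torsion-free sheaves on $\PP^2$ with rank $N$ and $c_2=k$. It carries an action of $(\CC^*)^{2+N}$ with equivariant parameters $\varepsilon_1,\varepsilon_2$ and $x=(x_1,\dots,x_N)$. We define the equivariant integral
\[
Z_k(x):=\int_{M(N,k)}\ \sum_{j=0}^{2Nk}c_j(\mathrm T)\,\mu^{2Nk-j},\qquad (\varepsilon_1,\varepsilon_2,\mu)=\big(b,\ b^{-1},\ im-\tfrac Q2\big).
\]
For the shift in the mass, see \cite{OP}.
\item[(b)] \emph{The one-loop factor.} Let $\Upsilon$ be the entire function of \cite{ZZ}, given for $0<\re z<Q$ by
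\begin{equation}\label{eq: Upsilon}
\log\Upsilon(z)=\int_0^\infty\Bigg(\Big(\frac Q2-z\Big)^2e^{-t}-\frac{\sinh^2\big((\frac Q2-z)\frac t2\big)}{\sinh\frac{bt}2\,\sinh\frac t{2b}}\Bigg)\frac{dt}t .
\end{equation}
For $a\in\RR^N$, with $a_{\alpha\beta}=a_\alpha-a_\beta$, we put
\[
\Zloop(a):=\bigg(\frac{\Upsilon'(0)}{\Upsilon(\frac Q2+im)}\bigg)^{N-1}\prod_{\alpha\neq\beta}\frac{\Upsilon(ia_{\alpha\beta})}{\Upsilon(\frac Q2+im+ia_{\alpha\beta})}.
\]
\end{itemize}

\begin{definition}\label{def: Z}
The \emph{partition function of the squashed sphere} is the series
\[
\Z:=\sum_{k,l\geq0}q^k\bar q^{\,l}\int_{a_1+\dots+a_N=0}e^{-2\pi y\sum a_\alpha^2}\,\Zloop(a)\,Z_k(ia)\,Z_l(-ia)\,da .
\]
We set $\F:=\log\Z$ and
\[
\A(b,\tau):=\partial_\nu\F\,\big|_{\nu=0}.
\]
\end{definition}

\begin{rem}\label{rem: formal}
We regard $\Z$ and $\F$ as formal series in $q$ and $\bar q$. Their coefficients are smooth functions of $(\nu,b,y)$ by Proposition \ref{prop: first order}, and all derivatives are taken term by term. We make no claim about the convergence of $\Z$ for $\nu\neq0$ (see \cite{LF} for the convergence of the instanton series). The series $\A$ does converge, as part of the theorem below.
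\end{rem}

Our formula for $\A$ involves a theta function and a rational function.

\begin{notation}\label{not: kernels}
For $t>0$, define
\[
\Theta(t;\tau):=\sum_{(n_1,n_2)\in\ZZ^2}e^{-\pi t|n_1+n_2\tau|^2/y},\qquad \Theta^*(t;\tau):=\Theta(t;\tau)-1-t^{-1}.
\]
With $L^{(1)}_{N-1}$ the generalised Laguerre polynomial, define
\begin{gather*}
\Lambda_N(t):=\int_0^\infty e^{-(1+t)\rho}\,L^{(1)}_{N-1}(t\rho)^2\,d\rho,\qquad R_N(t):=\Lambda_N(t)-t^{-1}\Lambda_N(t^{-1}),\\
K_N(t;b):=\frac{b^{-1}R_N(b^{-2}t)-b\,R_N(b^2t)}{4(b-b^{-1})}.
\end{gather*}
These three functions are rational, and $K_N$ is regular at $b=1$. For example,
\[
R_2(t)=\frac{2(1-t)}{(1+t)^2},\qquad K_2(t;b)=-\frac{(1+t)\big(1-(b^2+4+b^{-2})t+t^2\big)}{2(1+b^2t)^2(1+b^{-2}t)^2}.
\]
We write $\Delta=y^2(\partial_{\tau_1}^2+\partial_y^2)=4y^2\partial_\tau\partial_{\bar\tau}$ for the hyperbolic Laplacian.
\end{notation}

\begin{thm}[Main Theorem]\label{thm: main}
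The series $\A$ converges absolutely to a smooth function on $\RR_{>0}\times\HH$, which is even in $\sigma$. It satisfies the wave equation
\begin{equation}\label{eq: wave}
\big(\partial_\sigma^2+2\coth\sigma\,\partial_\sigma-4\Delta\big)\A=-2(N^2-1).
\end{equation}
Moreover, there is a constant $\kappa_N$, given in \eqref{eq: kappa}, such that
\begin{equation}\label{eq: lattice}
\begin{aligned}
\A(b,\tau)={}&\int_0^\infty\Theta^*(t;\tau)\,K_N(t;b)\,dt+2N\sum_{n\geq1}\log|1-q^n|\\
&-\frac{N(N-1)}2\log y-(N-1)\,\sigma\coth\sigma+\kappa_N .
\end{aligned}
\end{equation}
\end{thm}

\begin{rem}
Conventions for $\Z$ differ by a $U(1)$ factor and by the choice of regularisation. These change $\A$ by a harmonic function of $\tau$ which does not depend on $b$. Neither \eqref{eq: wave} nor \eqref{eq: relation} is affected.
\end{rem}

\begin{rem}\label{rem: mean value}
Equation \eqref{eq: wave} says that $\sinh\sigma\cdot\big(\A+(N^2-1)\sigma\coth\sigma\big)$ solves the non-Euclidean wave equation $\partial_t^2=\Delta+\frac14$ with $t=2\sigma$. Hence the round sphere determines $\A$ for all $b$. For $b>1$, the classical solution of the Cauchy problem (see \cite{LP}) reads
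\[
\A(b,\tau)=\frac1{4\sqrt2\,\pi\sinh\sigma}\int\frac{\A(1,\tau')\ d\mathrm{vol}(\tau')}{\sqrt{\cosh2\sigma-\cosh d(\tau,\tau')}}+(N^2-1)(1-\sigma\coth\sigma),
\]
where $d$ is the hyperbolic distance and the integral is over the disc $d(\tau,\tau')<2\sigma$.
\end{rem}

Expanding \eqref{eq: wave} at $b=1$ gives one relation in each even order. Let $\F_{k,l}$ be the Taylor coefficient of $m^{2k}\delta^{2l}$ in $\F$ at $m=\delta=0$.

\begin{cor}\label{cor: relations}
The relation \eqref{eq: relation} holds for every $N$ and in every instanton sector. More generally, for every $j\geq1$ we have
\[
\sum_{k=0}^j(-1)^k(k+1)\,\F_{k+1,\,j-k}=\frac{4^j}{(2j+1)!}\,\prod_{n=1}^{j-1}\big(\Delta-n(n+1)\big)\Big(\Delta\F_{1,0}-\frac{N^2-1}2\Big).
\]
\end{cor}

\begin{rem}
The correlator studied in \cite{DGW} is $\frac12\Delta\A(1,\tau)$. Applying $\Delta$ to \eqref{eq: lattice}, using \eqref{eq: Theta PDE} and integrating by parts, one finds
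\[
\Delta\A(b,\tau)=\int_0^\infty\Theta(t;\tau)\,B_N(t;b)\,dt,\qquad B_N:=t\,\partial_t^2(tK_N).
\]
In particular $B_2(t;1)=(9t-30t^2+9t^3)/(1+t)^5$. This agrees with \cite[(1.3)--(1.5)]{DGW}, which checks our normalisations.
\end{rem}

\subsection*{Outline of the Article}
To first order in $\nu$, only the torus fixed points given by a single rectangular Young diagram contribute. The contribution of a $p\times r$ rectangle depends on $p$, $r$ and $b$ essentially only through $pb$ and $r/b$. Thus one function of two variables governs every instanton number and every squashing. We prove that it solves a Klein--Gordon equation. After subtracting $N$ times its rank one analogue, it is therefore determined by its values on the two axes. These values are the same averages that appear in the one-loop term, and so all the terms assemble into a sum over a lattice.

The sections are organised as follows:
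\begin{itemize}[leftmargin=2em]
\item \textit{Section \ref{sec: expansion}}: We show that the instanton terms have no poles on the integration contour, and we expand the integrand to first order in $\nu$.
\item \textit{Section \ref{sec: KG}}: We prove the Klein--Gordon equation and solve it.
\item \textit{Section \ref{sec: proof}}: We prove the Main Theorem and Corollary \ref{cor: relations}.
\end{itemize}

\subsection*{Basic Notation}
\begin{itemize}[leftmargin=2em]
\item The indices $\alpha,\beta$ run from $1$ to $N$. A double subscript denotes a difference, as in $x_{\alpha\beta}=x_\alpha-x_\beta$.
\item $\psi=\Gamma'/\Gamma$ is the digamma function.
\item $\gamma$ is the standard Gaussian measure on $\RR$, and $h_0,h_1,\dots$ are its orthonormal (Hermite) polynomials.
\item $\EE$ is the expectation over $\xi\in\RR^N$ for the Gaussian unitary ensemble
\[
\frac1{N!}\det\big[h_{\beta-1}(\xi_\alpha)\big]^2\prod_\alpha d\gamma(\xi_\alpha).
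\]
Its density is proportional to $\prod_{\alpha<\beta}\xi_{\alpha\beta}^2\,e^{-\sum\xi_\alpha^2/2}$.
\item Inside an expectation, $a$ stands for $\xi/\sqrt{4\pi y}$. For a function of the differences $a_{\alpha\beta}$, this is the average over $\sum a_\alpha=0$ with weight $\prod_{\alpha<\beta}a_{\alpha\beta}^2\,e^{-2\pi y\sum a_\alpha^2}$.
\end{itemize}

\section{Expansion at the special mass}\label{sec: expansion}

In this section we write $\A$ as a sum of Gaussian averages. We begin with the description of the torus fixed points.

\begin{thm}\cite[Prop.~2.9 \& Thm.~2.11]{NY}\label{thm: fixed points}
The fixed points of $M(N,k)$ correspond to tuples of Young diagrams $\bm Y=(Y_1,\dots,Y_N)$ with $k$ boxes in total. The tangent weights at $\bm Y$ come in pairs $w$, $\varepsilon_1+\varepsilon_2-w$. There is one pair for each $\alpha,\beta$ and each box $\square\in Y_\alpha$, with
\[
w=x_{\beta\alpha}-\operatorname{leg}_{Y_\beta}(\square)\,\varepsilon_1+\big(\operatorname{arm}_{Y_\alpha}(\square)+1\big)\varepsilon_2 .
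\]
Here $\operatorname{arm}_Y(i,j)=\lambda_i-j$ and $\operatorname{leg}_Y(i,j)=\lambda^t_j-i$, where $\lambda$ is the partition with diagram $Y$.
\end{thm}

Since $\mu(\mu+Q)=-1-\nu$, the localisation formula gives
\begin{equation}\label{eq: localisation}
Z_k(x)=\sum_{\bm Y}\ \prod_{\alpha,\beta}\ \prod_{\square\in Y_\alpha}\frac{w(Q-w)-1-\nu}{w(Q-w)}.
\end{equation}
So $Z_k$ is a polynomial in $\nu$ whose coefficients are rational in $x$ and $b$. Individual summands have poles at $x_\alpha=x_\beta$ and at rational values of $b^2$, including $b=1$. These poles cancel, by a standard properness argument.

\begin{lem}\label{lem: no poles}
Each coefficient of $Z_k$ as a polynomial in $\nu$ is an element of $\mathbb Q[x,b^{\pm1}]$ divided by a product of factors
\[
pb+rb^{-1}\quad(p,r\geq0,\ p+r>0)\qquad\text{and}\qquad x_{\alpha\beta}+pb+rb^{-1}\quad(p,r\geq1).
\]
In particular, $Z_k(ia)$ is smooth for $a\in\RR^N$ and $b>0$. It grows at most polynomially in $a$, as do its derivatives, locally uniformly in $(\nu,b)$.
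\end{lem}

\begin{proof}
We use the ADHM description of \cite[\S2]{NY}. The space $M(N,k)$ is projective over the affine quotient $\{[B_1,B_2]+IJ=0\}/\!\!/GL_k$. The element $(t_1,t_2,e)$ of the torus sends $(B_1,B_2,I,J)$ to $(t_1B_1,t_2B_2,Ie^{-1},t_1t_2eJ)$. The ring of invariants is generated by finitely many traces of nonempty words in $B_1,B_2$ and matrix entries of $JWI$, where $W$ is a word in $B_1,B_2$.

These generators define a proper equivariant map $\pi$ from $M(N,k)$ to a representation $V$. Up to sign, the weights of $V$ have the forms listed in the statement. For an equivariant class $\omega$, the pushforward $\pi_*\omega$ is a polynomial in the equivariant parameters, and $\int\omega=\pi_*\omega/\mathrm e(V)$. This proves the claim for the coefficients of $Z_k$ in $\mu$. It follows for the coefficients in $\nu$, because $-\nu=\mu^2+Q\mu+1$ is monic in $\mu$. Finally, for $x=ia$ each factor has real part at least $\min(b,b^{-1})$.
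\end{proof}

We now compute the linear term in $\nu$. Define
\begin{equation}\label{eq: S}
S(x;u,v):=\sum_\alpha\prod_{\beta\neq\alpha}\frac{(x_{\beta\alpha}+u)(x_{\beta\alpha}+v)}{x_{\beta\alpha}(x_{\beta\alpha}+u+v)}=\sum_\alpha\prod_{\beta\neq\alpha}\Big(1+\frac{uv}{x_{\beta\alpha}(x_{\beta\alpha}+u+v)}\Big).
\end{equation}
This function is symmetric in $u,v$ and homogeneous of degree zero in $(x,u,v)$. For $b=1$, the role of rectangles in the next statement was observed in \cite{CGPWW1}.

\begin{prop}\label{prop: rectangles}
For $k\geq1$ we have $Z_k|_{\nu=0}=0$ and
\[
(b-b^{-1})\,\partial_\nu Z_k(x)\big|_{\nu=0}=-\sum_{\substack{p,r\geq1\\ pr=k}}\frac{pb-rb^{-1}}{pr}\,S(x;pb,rb^{-1}).
\]
\end{prop}

\begin{proof}
This is an identity of rational functions, so we may take $x$ and $b$ generic. A removable box of $Y_\alpha$ has $w=\varepsilon_2$ for $\beta=\alpha$, and the corresponding factor of \eqref{eq: localisation} is $-\nu$. Hence $Z_k$ vanishes at $\nu=0$, and only tuples with exactly one removable box contribute to the linear term. In such a tuple, one diagram $Y_\alpha$ is a rectangle $\{1\leq i\leq p,\ 1\leq j\leq r\}$ and the others are empty. Put $u=p\varepsilon_1$ and $v=r\varepsilon_2$.

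At $\nu=0$ each of the other factors equals
\[
\phi(w):=\frac{(w-\varepsilon_1)(w-\varepsilon_2)}{w(w-\varepsilon_1-\varepsilon_2)}.
\]
For $\beta\neq\alpha$, the weights are $x_{\beta\alpha}+i\varepsilon_1+j\varepsilon_2$ with $1\leq i\leq p$ and $1\leq j\leq r$. The product of $\phi$ over them telescopes in both indices to
\[
\frac{(x_{\beta\alpha}+u)(x_{\beta\alpha}+v)}{x_{\beta\alpha}(x_{\beta\alpha}+u+v)}.
\]
For $\beta=\alpha$, the weights are $-i\varepsilon_1+j\varepsilon_2$ with $0\leq i<p$ and $1\leq j\leq r$. Shift them all by an auxiliary variable $z$. The product of $\phi$ then telescopes to
\[
\frac{z(z-u+v)}{(z-u)(z+v)}.
\]
The factor of the removable box is the case $p=r=1$ of this expression. Dividing by it and letting $z\to0$ leaves $(u-v)/\big(pr(\varepsilon_1-\varepsilon_2)\big)$. Summing over $\alpha$, $p$ and $r$ gives the result.
\end{proof}

Next we expand the one-loop factor. For $c>0$ and $x\in\RR$, put
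\[
f(c,x):=c\,\big(\re\psi(1+icx)-\log c\big).
\]

\begin{lem}\label{lem: one-loop}
We have
\[
\Zloop(a)=\prod_{\alpha<\beta}a_{\alpha\beta}^2\cdot\exp\Big((N-1)\,\ell(0)+\sum_{\alpha\neq\beta}\ell(a_{\alpha\beta})\Big),
\]
where $\ell(x)$ is real, depends smoothly on $(\nu,b)$, and vanishes for $\nu=0$. The function $\ell$ and its derivatives in $(\nu,b)$ are $O(\log(2+|x|))$, locally uniformly in $(\nu,b)$. Moreover,
\[
(b-b^{-1})\,\partial_\nu\ell(x)\big|_{\nu=0}=f(b,x)-f(b^{-1},x).
\]
\end{lem}

\begin{proof}
The functional equation $\Upsilon(z+b)=b^{1-2bz}\frac{\Gamma(bz)}{\Gamma(1-bz)}\Upsilon(z)$ of \cite{ZZ} gives
\[
\Upsilon'(0)=\Upsilon(b),\qquad\Upsilon(ix)\Upsilon(-ix)=x^2\,\Upsilon(b+ix)\Upsilon(b-ix).
\]
Since $b=Q/2+\delta$, formula \eqref{eq: Upsilon} now yields the first assertion, with
\[
\ell(x)=\int_0^\infty\big(\nu e^{-t}-\varrho(t)\cos xt\big)\frac{dt}t,\qquad\varrho(t):=\frac{\cosh\delta t-\cos mt}{2\sinh\frac{bt}2\,\sinh\frac t{2b}}.
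\]
The function $\varrho$ is real and smooth in $(t,\nu,b)$ for $t\geq0$. It has $\varrho(0)=\nu$, and it vanishes for $\nu=0$. Because $|\im m|<Q/2$, it decays exponentially in $t$ together with its derivatives. The bounds follow by writing $\ell(x)-\ell(0)=\int_0^\infty\varrho(t)(1-\cos xt)\,dt/t$.

At $\nu=0$ we have
\[
\frac{\partial_\nu\varrho}t=\frac{\sinh\delta t}{4\delta\sinh\frac{bt}2\,\sinh\frac t{2b}}=\frac1{b-b^{-1}}\Big(\frac1{e^{t/b}-1}-\frac1{e^{bt}-1}\Big).
\]
The last assertion follows from Gauss's integral for $\psi$, in the form
\[
\int_0^\infty\Big(\frac{c\,e^{-t}}t-\frac{\cos xt}{e^{t/c}-1}\Big)dt=f(c,x).\qedhere
\]
\end{proof}

\begin{notation}\label{not: Psi}
For $u,v>0$, define
\[
\Psi(u,v):=e^{-uv/2}\,\frac{u-v}{uv}\,\EE\,S(i\xi;u,v),\qquad\chi(u,v):=\Psi(u,v)-Ne^{-uv/2}\,\frac{u-v}{uv}.
\]
The expectation exists. Indeed, for $x=i\xi$ we have
\begin{equation}\label{eq: domination}
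|x_{\beta\alpha}(x_{\beta\alpha}+u+v)|^{-1}\leq\xi_{\alpha\beta}^{-2},
\end{equation}
and the density of the ensemble contains the factor $\xi_{\alpha\beta}^2$. The term subtracted from $\Psi$ is $N$ times its rank one analogue.
\end{notation}

\begin{prop}\label{prop: first order}
The coefficients of $\Z$ and $\F$ are smooth functions of $\nu>-1$, $b>0$ and $y>0$. For $b\neq1$, we have
\begin{equation}\label{eq: first order}
\A=(N-1)\big(\psi(1)-\sigma\coth\sigma\big)+2N\sum_{n\geq1}\log|1-q^n|+\frac{W^{\mathrm{loop}}+W^{\mathrm{inst}}}{b-b^{-1}},
\end{equation}
where
\begin{align*}
W^{\mathrm{loop}}&:=\EE\sum_{\alpha\neq\beta}\big(f(b,a_{\alpha\beta})-f(b^{-1},a_{\alpha\beta})\big),\\
W^{\mathrm{inst}}&:=-2\sqrt{4\pi y}\,\sum_{p,r\geq1}\cos(2\pi pr\tau_1)\,\chi\big(\sqrt{4\pi y}\,pb,\ \sqrt{4\pi y}\,rb^{-1}\big).
\end{align*}
\end{prop}

\begin{proof}
By Lemmas \ref{lem: no poles} and \ref{lem: one-loop}, each integrand in Definition \ref{def: Z} is bounded by a Gaussian times a polynomial, and so are its derivatives. We may therefore differentiate under the integral. The coefficient of $q^0\bar q^0$ is positive, so $\F$ is defined and has smooth coefficients.

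At $\nu=0$ only the term $k=l=0$ survives, and $\Zloop=\prod_{\alpha<\beta}a_{\alpha\beta}^2$. This is the observation of \cite{MNT}. The terms with $k,l\geq1$ are $O(\nu^2)$. Using the symmetry $a\mapsto-a$, we obtain
\[
\A=\Big((N-1)\,\partial_\nu\ell(0)+\EE\sum_{\alpha\neq\beta}\partial_\nu\ell(a_{\alpha\beta})+\sum_{k\geq1}(q^k+\bar q^k)\,\EE\,\partial_\nu Z_k(ia)\Big)\Big|_{\nu=0}.
\]
Lemma \ref{lem: one-loop} evaluates the first two terms. By Proposition \ref{prop: rectangles} and the homogeneity of $S$, the third term multiplied by $b-b^{-1}$ is the series $W^{\mathrm{inst}}$ with $\Psi$ in place of $\chi$. The difference $\Psi-\chi$ contributes
\[
-N\sum_{p,r\geq1}(q^{pr}+\bar q^{\,pr})\Big(\frac br-\frac{b^{-1}}p\Big)=2N(b-b^{-1})\sum_{n\geq1}\log|1-q^n|.\qedhere
\]
\end{proof}

\section{Klein--Gordon equation for the instanton terms}\label{sec: KG}

The main result of this section is the following.

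\begin{thm}[Klein--Gordon Equation]\label{thm: KG}
The function $\Psi$ is smooth for $u,v>0$, and
\[
4\,\partial_u\partial_v\Psi=uv\,\Psi .
\]
\end{thm}

The idea is to write $S$ as an integral of a ratio of characteristic polynomials. The average of this ratio is a determinant built from eigenfunctions of the harmonic oscillator. For $\zeta_1,\zeta_2\in\CC$ and $\eta_1,\eta_2\in\CC\setminus\RR$, put
\[
\Phi:=\prod_\alpha\frac{(\zeta_1-\xi_\alpha)(\zeta_2-\xi_\alpha)}{(\eta_1-\xi_\alpha)(\eta_2-\xi_\alpha)}.
\]
We will use real coordinates $z,z',s,d$, where
\begin{equation}\label{eq: coordinates}
\eta_{1,2}=z\pm is,\qquad\zeta_{1,2}=z'\pm id,\qquad s=\frac{u+v}2,\qquad d=\frac{u-v}2 .
\end{equation}

\begin{lem}\label{lem: residue}
For $u,v>0$ and distinct real $\xi_\alpha$, we have
\[
\int_\RR\big(1-\Phi|_{z'=z}\big)\,dz=\frac{2\pi uv}{u+v}\,S(i\xi;u,v).
\]
\end{lem}

\begin{proof}
Since $s^2-d^2=uv$, we have
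\begin{equation}\label{eq: Phi diagonal}
\Phi|_{z'=z}=\prod_\alpha\Big(1-\frac{uv}{(z-\xi_\alpha)^2+s^2}\Big).
\end{equation}
The integrand is $O(z^{-2})$, so we may close the contour in the upper half plane. Its residue at $z=\xi_\alpha+is$ is
\[
\frac{uv}{2is}\prod_{\beta\neq\alpha}\Big(1-\frac{uv}{\xi_{\alpha\beta}(\xi_{\alpha\beta}+2is)}\Big).
\]
The product is the $\alpha$-th summand of \eqref{eq: S} at $x=i\xi$.
\end{proof}

The next identity is a case of the determinantal formulas of Baik--Deift--Strahov \cite{BDS} and Borodin--Strahov \cite{BS}. We include a proof of the form that we need. Write $\widehat h_n(\eta):=\int h_n(\xi)(\eta-\xi)^{-1}d\gamma(\xi)$.

\begin{lem}\label{lem: determinant}
If $\eta_j\neq\zeta_i$ for all $i,j\in\{1,2\}$, then
\[
\det\Big[\frac1{\eta_j-\zeta_i}\Big]\cdot\EE\,\Phi=\det\Big[\frac1{\eta_j-\zeta_i}-\sum_{n<N}h_n(\zeta_i)\,\widehat h_n(\eta_j)\Big].
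\]
\end{lem}

\begin{proof}
Consider the square matrix $X$ whose columns are the $N+2$ functions
\[
h_0,\ \dots,\ h_{N-1},\ (\eta_1-\,\cdot\,)^{-1},\ (\eta_2-\,\cdot\,)^{-1},
\]
evaluated at the points $\xi_1,\dots,\xi_N,\zeta_1,\zeta_2$. Subtract from each of the last two columns its interpolation polynomial at the nodes $\xi_\alpha$. The remainder for $(\eta-\,\cdot\,)^{-1}$ at a point $\zeta$ is $(\eta-\zeta)^{-1}\prod_\alpha(\zeta-\xi_\alpha)/(\eta-\xi_\alpha)$. Hence
\[
\det X=\det\big[h_{\beta-1}(\xi_\alpha)\big]\cdot\det\Big[\frac1{\eta_j-\zeta_i}\Big]\cdot\Phi .
\]
Since $\det X$ is antisymmetric in the $\xi_\alpha$, the left-hand side of the lemma equals $\int\det X\,\prod_\alpha h_{\alpha-1}(\xi_\alpha)\,d\gamma(\xi_\alpha)$. Integrating row by row turns the upper left $N\times N$ block of $X$ into the identity matrix. The right-hand side is the determinant of the Schur complement of this block.
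\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: KG}]
\emph{An equation in four variables.} Let $H_\zeta:=-\partial_\zeta^2+\zeta^2/4$. For $M\geq0$, put
\[
G_M(\zeta,\eta):=e^{(\eta^2-\zeta^2)/4}\Big(\frac1{\eta-\zeta}-\sum_{n<M}h_n(\zeta)\,\widehat h_n(\eta)\Big).
\]
We claim that $(H_\zeta-H_\eta)G_M=0$. In the variables $\eta_\pm=\eta\pm\zeta$, the operator is $4\partial_{\eta_+}\partial_{\eta_-}-\eta_+\eta_-/4$. It annihilates $G_0=e^{\eta_+\eta_-/4}/\eta_-$.

For the other terms, recall that $e^{-\zeta^2/4}h_n(\zeta)$ is an eigenfunction of $H_\zeta$ with eigenvalue $n+\frac12$. Equivalently, $w(\xi)=e^{-\xi^2/2}h_n(\xi)$ satisfies $w''+(\xi w)'+nw=0$. The Cauchy transform commutes with differentiation, and it commutes with multiplication by the variable up to an additive constant. So $\widehat h_n$ satisfies the same equation as $w$. Hence $e^{\eta^2/4}\,\widehat h_n(\eta)$ is an eigenfunction of $H_\eta$ with eigenvalue $n+\frac12$. This proves the claim.

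It follows that
\[
D:=\det\big[G_0(\zeta_i,\eta_j)\big]-\det\big[G_N(\zeta_i,\eta_j)\big]
\]
is annihilated by $H_{\zeta_1}+H_{\zeta_2}-H_{\eta_1}-H_{\eta_2}$. In the coordinates \eqref{eq: coordinates} we have $\partial_s^2-\partial_d^2=4\partial_u\partial_v$, and this equation becomes
\begin{equation}\label{eq: four variables}
\big(4\,\partial_u\partial_v-uv\big)D=\big(\partial_z^2-\partial_{z'}^2-z^2+z'^2\big)D .
\end{equation}

\emph{Integration along the diagonal.} By Lemma \ref{lem: determinant},
\begin{equation}\label{eq: D}
D=e^{(z^2-z'^2-uv)/2}\,\det\Big[\frac1{\eta_j-\zeta_i}\Big]\,\EE(1-\Phi).
\end{equation}
The determinant depends only on $z-z'$, $u$ and $v$. For $z'=z$ it equals $v^{-2}-u^{-2}$.

The following estimates hold on the diagonal $z'=z$, locally uniformly in $u,v>0$. By \eqref{eq: Phi diagonal}, the function $1-\Phi$ and all its derivatives in $u,v$ are $O\big(\sum_\alpha(1+|z-\xi_\alpha|)^{-2}\big)$. By the definition of $\Phi$, the derivatives $\partial_z\Phi$ and $\partial_{z'}\Phi$ are $O\big(\sum_\alpha(1+|z-\xi_\alpha|)^{-1}\big)$. Since $(1+|z-\xi_\alpha|)^{-1}\leq(1+|\xi_\alpha|)/(1+|z|)$, the expectations of these bounds are $O(|z|^{-2})$ and $O(|z|^{-1})$ respectively.

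Fubini's theorem and Lemma \ref{lem: residue} now give
\[
\int_\RR D|_{z'=z}\,dz=2\pi\,\Psi(u,v),
\]
and we may differentiate in $u,v$ under the integral. On the diagonal, the right-hand side of \eqref{eq: four variables} is the total $z$-derivative of $\big((\partial_z-\partial_{z'})D\big)|_{z'=z}$. By \eqref{eq: D} and the estimates above, this last function is $O(|z|^{-1})$. So the right-hand side integrates to zero, which proves the theorem.
\end{proof}

To solve the equation we need its boundary values. They will be given by
\[
g(u):=\EE\sum_{\alpha\neq\beta}\frac u{u^2+\xi_{\alpha\beta}^2},\qquad u>0 .
\]
Averages of this kind were expressed through Laguerre polynomials in \cite{Ch}. We need the following form of the answer.

\begin{lem}\label{lem: R}
The function $R_N$ is $O\big((1+t)^{-1}\big)$ for $t>0$, and it satisfies $R_N(1/t)=-tR_N(t)$. For $u>0$ we have
\begin{equation}\label{eq: g}
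\int_0^\infty e^{-tu^2/4}\,R_N(t)\,\frac{dt}{\sqrt t}=2\sqrt\pi\,g(u).
\end{equation}
\end{lem}

\begin{proof}
The function $\Lambda_N$ is a linear combination of the functions $t^j/(1+t)^{j+1}$. This gives the bound, and the functional equation holds by definition.

Put $P(\omega):=\EE\sum_{\alpha\neq\beta}\cos(\omega\xi_{\alpha\beta})$ and $U_{nn'}:=\int h_nh_{n'}e^{i\omega\xi}\,d\gamma$. The determinantal formula for the two-point function of the ensemble (see \cite{Me}) gives
\[
P(\omega)=\sum_{n,n'<N}\big(U_{nn}U_{n'n'}-|U_{nn'}|^2\big).
\]
Each term is $e^{-\omega^2}$ times a polynomial in $\omega^2$. Mehler's formula for $\sum_nx^nh_n(\xi)h_n(\xi')$, followed by a Gaussian integration, gives $U_{nn}=e^{-\omega^2/2}L_n(\omega^2)$ and
\[
\sum_{n,n'\geq0}x_1^nx_2^{n'}\,U_{nn}U_{n'n'}=\frac{e^{-\omega^2c_2/c_1}}{c_1},\qquad\sum_{n,n'\geq0}x_1^nx_2^{n'}\,|U_{nn'}|^2=\frac{e^{-\omega^2c_1/c_2}}{c_2}.
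\]
Here $x_1,x_2$ are small, $c_1=(1-x_1)(1-x_2)$ and $c_2=1-x_1x_2$.

Apply the transform
\[
\mathcal L\varphi(t):=\int_0^\infty\varphi(\sqrt{t\rho}\,)\,e^{-\rho}\,d\rho=\frac2t\int_0^\infty\omega\,\varphi(\omega)\,e^{-\omega^2/t}\,d\omega .
\]
The two generating functions become $1/(c_1+tc_2)$ and $1/(c_2+tc_1)$. The second is obtained from the first by replacing $t$ with $1/t$ and dividing by $t$. Since $\sum_{n<N}L_n=L^{(1)}_{N-1}$, the transform of $\sum_{n,n'<N}U_{nn}U_{n'n'}$ is $\Lambda_N$. Therefore $\mathcal LP=R_N$.

Finally, we have $\int_0^\infty\omega\,t^{-3/2}e^{-\omega^2/t-tu^2/4}\,dt=\sqrt\pi\,e^{-u\omega}$. By Fubini's theorem, the left-hand side of \eqref{eq: g} equals $2\sqrt\pi\int_0^\infty e^{-u\omega}P(\omega)\,d\omega=2\sqrt\pi\,g(u)$.
\end{proof}

By Lemma \ref{lem: R}, $R_N(t)\,dt/\sqrt t$ is a finite signed measure on $\RR_{>0}$ which changes sign under $t\mapsto1/t$. We will use this repeatedly.

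\begin{prop}\label{prop: chi}
For $u,v>0$ we have
\[
\chi(u,v)=-\frac1{2\sqrt\pi}\int_0^\infty e^{-(tu^2+v^2/t)/4}\,R_N(t)\,\frac{dt}{\sqrt t}.
\]
\end{prop}

\begin{proof}
Both sides satisfy the equation of Theorem \ref{thm: KG}. On the left, this follows from that theorem, because $e^{-uv/2}/u$ and $e^{-uv/2}/v$ are solutions. On the right, the integrand is a solution for each $t$.

Both sides extend continuously to $u,v\geq0$. On the right this follows from dominated convergence. On the left, expanding the product in \eqref{eq: S} gives, with $x=i\xi$,
\[
\chi(u,v)=e^{-uv/2}(u-v)\,\EE\sum_\alpha\ \sum_{\emptyset\neq I\not\ni\alpha}(uv)^{|I|-1}\prod_{\beta\in I}\frac1{x_{\beta\alpha}(x_{\beta\alpha}+u+v)},
\]
and dominated convergence applies by \eqref{eq: domination}. For $v=0$, only the sets with $|I|=1$ remain. Combining the terms $(\alpha,\beta)$ and $(\beta,\alpha)$ gives $\chi(u,0)=-g(u)$. By \eqref{eq: g}, the two sides therefore agree for $v=0$. Both are antisymmetric in $u,v$, so they also agree for $u=0$.

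Let $E$ be the difference of the two sides. Integrating the differential equation over $[\epsilon,u]\times[\epsilon,v]$ and letting $\epsilon\to0$, we get
\[
E(u,v)=\frac14\int_0^u\!\!\int_0^vu'v'\,E(u',v')\,dv'\,du' .
\]
If $|E|\leq C$ on $[0,u]\times[0,v]$, then iteration gives $|E(u,v)|\leq C\,(uv/4)^{2n}/n!^2$ for every $n$. Hence $E=0$.
\end{proof}

\section{Proof of the wave equation and the lattice sum}\label{sec: proof}

We now substitute Proposition \ref{prop: chi} into Proposition \ref{prop: first order}. The instanton terms will give the points of $\ZZ^2$ off the axes, and the one-loop term will give the points on the axes. For the latter we use the function
\[
\theta^*(T):=\sum_{n\in\ZZ}e^{-\pi n^2T}-1-T^{-1/2},\qquad T>0.
\]

\begin{lem}\label{lem: axis}
For $c>0$ we have
\[
\frac{\sqrt y}2\int_0^\infty\theta^*\Big(\frac{yt}{c^2}\Big)R_N(t)\,\frac{dt}{\sqrt t}=\EE\sum_{\alpha\neq\beta}\big(c\log|a_{\alpha\beta}|-f(c,a_{\alpha\beta})\big).
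\]
\end{lem}

\begin{proof}
For a function $\varphi$ on $\RR_{\geq0}$ and an integer $L\geq1$, put
\[
\Sigma_L[\varphi]:=\sum_{n=1}^L\varphi(n)-\int_0^L\varphi(n)\,dn .
\]
Its absolute value is at most the total variation of $\varphi$. Apply $\Sigma_L$ to both sides of \eqref{eq: g}, with $u=\sqrt{4\pi y}\,n/c$. This gives
\[
\sqrt y\int_0^\infty\Sigma_L\big[e^{-\pi n^2yt/c^2}\big]R_N(t)\,\frac{dt}{\sqrt t}=c\ \EE\sum_{\alpha\neq\beta}\Sigma_L\Big[\frac n{n^2+c^2a_{\alpha\beta}^2}\Big].
\]
Now let $L\to\infty$. On the left, $\Sigma_L$ is bounded by $1$ and tends to $\frac12\theta^*(yt/c^2)$. On the right, $\Sigma_L$ is bounded by the integrable function $1/|ca_{\alpha\beta}|$. By the partial fraction expansion of $\psi$, it tends to $\log|ca_{\alpha\beta}|-\re\psi(1+ica_{\alpha\beta})$. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} (the Main Theorem)]
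Poisson summation in both variables gives $\Theta^*(1/T;\tau)=T\,\Theta^*(T;\tau)$. For $T\geq1$, the function $\Theta^*+1/T$ is exponentially small. Hence $\Theta^*$ and all its derivatives in $\tau$ and $\log T$ are $O\big((1+T)^{-1}\big)$, locally uniformly in $\tau$. It follows that
\[
I(b,\tau):=\frac b2\int_0^\infty\Theta^*(b^2t;\tau)\,R_N(t)\,dt
\]
is smooth and may be differentiated under the integral. Rescaling $t$, and then replacing $t$ with $1/t$, we find
\[
I=\frac1{2b}\int_0^\infty\Theta^*(t;\tau)R_N(b^{-2}t)\,dt=-\frac b2\int_0^\infty\Theta^*(t;\tau)R_N(b^2t)\,dt .
\]
So $I$ is odd in $\sigma$, and
\begin{equation}\label{eq: I and K}
\frac I{b-b^{-1}}=\int_0^\infty\Theta^*(t;\tau)\,K_N(t;b)\,dt
\end{equation}
is smooth and even in $\sigma$.

\emph{The lattice sum.} Poisson summation in $n_1$ alone gives
\[
\Theta(T;\tau)=\sqrt{y/T}\,\sum_{p,r\in\ZZ}e^{2\pi ipr\tau_1}\,e^{-\pi y(Tp^2+r^2/T)}.
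\]
Separating the terms with $pr=0$, we obtain
\[
\Theta^*(T;\tau)=\sqrt{\frac yT}\,\Big(1+\theta^*(yT)+\theta^*(y/T)+4\sum_{p,r\geq1}\cos(2\pi pr\tau_1)\,e^{-\pi y(Tp^2+r^2/T)}\Big).
\]
Thus $I$ is the integral of the bracket, at $T=b^2t$, against $\frac12\sqrt y\,R_N(t)\,dt/\sqrt t$. We treat its terms in turn.
\begin{itemize}[leftmargin=2em]
\item The constant $1$ contributes zero, because the measure changes sign under $t\mapsto1/t$.
\item The term $\theta^*(yT)$ is given by Lemma \ref{lem: axis} with $c=b^{-1}$. After $t\mapsto1/t$, the term $\theta^*(y/T)$ is given by the same lemma with $c=b$ and the opposite sign. Together they contribute
\[
W^{\mathrm{loop}}-(b-b^{-1})\,\EE\sum_{\alpha\neq\beta}\log|a_{\alpha\beta}| .
\]
\item Comparison with Gaussian integrals gives $\sum_{p,r\geq1}e^{-\pi y(Tp^2+r^2/T)}\leq1/(4y)$ for all $T$. So the last sum may be integrated term by term, and the resulting series converges absolutely. By Proposition \ref{prop: chi}, it is $W^{\mathrm{inst}}$.
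\end{itemize}
Altogether,
\[
\frac{W^{\mathrm{loop}}+W^{\mathrm{inst}}}{b-b^{-1}}=\frac I{b-b^{-1}}-\frac{N(N-1)}2\log(4\pi y)+\EE\sum_{\alpha\neq\beta}\log|\xi_{\alpha\beta}| .
\]
The last term is the logarithmic derivative at $\lambda=1$ of Mehta's integral \cite{Me},
\[
\int\prod_{\alpha<\beta}|\xi_{\alpha\beta}|^{2\lambda}\prod_\alpha d\gamma(\xi_\alpha)=\prod_{j=1}^N\frac{\Gamma(1+j\lambda)}{\Gamma(1+\lambda)}.
\]
Combining this with \eqref{eq: first order} and \eqref{eq: I and K} proves \eqref{eq: lattice} for $b\neq1$, with
\begin{equation}\label{eq: kappa}
\kappa_N=\sum_{j=1}^N\big(j\,\psi(j+1)-\psi(2)\big)+(N-1)\,\psi(1)-\frac{N(N-1)}2\log4\pi .
\end{equation}
The series $\A$ contains no mixed monomials in $q$ and $\bar q$, so for $b\neq1$ it is the Fourier series in $\tau_1$ of the right-hand side of \eqref{eq: lattice}. The coefficients of both are continuous in $b$, so this remains true at $b=1$. The right-hand side is smooth, and hence its Fourier series converges absolutely and may be differentiated term by term.

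\emph{The wave equation.} For $(n_1,n_2)\neq0$, the function $y/|n_1+n_2\tau|^2$ is the imaginary part of the image of $\tau$ under an element of $SL_2(\RR)$. On functions of $T/y$, the Laplacian acts as $T\partial_T(T\partial_T+1)$. This operator annihilates $1$ and $1/T$. Since $\Delta$ is invariant under $SL_2(\RR)$, we obtain the familiar identity
\begin{equation}\label{eq: Theta PDE}
\Delta\Theta^*(T;\tau)=T\partial_T(T\partial_T+1)\,\Theta^*(T;\tau).
\end{equation}
On $b\,\Theta^*(b^2t;\tau)$, the derivative $\partial_\sigma$ acts as $1+2T\partial_T$. So $\partial_\sigma^2-1$ acts as $4T\partial_T(T\partial_T+1)$, and therefore $(\partial_\sigma^2-1-4\Delta)I=0$.

The operator in \eqref{eq: wave} is $(\sinh\sigma)^{-1}\circ(\partial_\sigma^2-1-4\Delta)\circ\sinh\sigma$. Hence it annihilates \eqref{eq: I and K}. It also annihilates constants and the harmonic function $\sum_n\log|1-q^n|$. It sends $\log y$ to $4$ and $\sigma\coth\sigma$ to $2$. Applied to \eqref{eq: lattice}, it therefore gives
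\[
-2N(N-1)-2(N-1)=-2(N^2-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: relations}]
By Proposition \ref{prop: first order}, the coefficients of $\F$ are smooth functions of $(m^2,\delta)$ near the origin, and $\A$ is the restriction of $\partial\F/\partial(m^2)$ to $m^2=-\delta^2$. Since $\A$ is even in $\delta$, its Taylor series is $\sum_j\A_j\delta^{2j}$, where
\[
\A_j=\sum_{k=0}^j(-1)^k(k+1)\,\F_{k+1,\,j-k}.
\]
The operator $\partial_\sigma^2+2\coth\sigma\,\partial_\sigma$ sends $\delta^n$ to $n(n+1)\delta^{n-2}+n(n+2)\delta^n$. So \eqref{eq: wave} gives
\[
6\,\A_1=4\Delta\A_0-2(N^2-1),\qquad(2j+2)(2j+3)\,\A_{j+1}=4\big(\Delta-j(j+1)\big)\A_j\quad(j\geq1).
\]
The general relation follows by induction on $j$.

For $j=1$ it reads
\[
12\,\F_{1,1}-24\,\F_{2,0}-8\Delta\F_{1,0}=-4(N^2-1).
\]
At $m=0$ and $b=1$ we have $\partial_m^2\F=2\F_{1,0}$ and $\partial_m^4\F=24\F_{2,0}$. We also have $d\delta/db=1$ and $\partial_\delta\partial_m^2\F=2\partial_\delta\A=0$ there, so that $\partial_b^2\partial_m^2\F=4\F_{1,1}$. Since $16y^2\partial_\tau\partial_{\bar\tau}=4\Delta$, the case $j=1$ is exactly \eqref{eq: relation}.
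\end{proof}

\begin{thebibliography}{CGPWW21}

\bibitem[BCPW19]{BCPW}
D.~J. Binder, S.~M. Chester, S.~S. Pufu and Y.~Wang, \emph{$\mathcal N=4$ super-Yang--Mills correlators at strong coupling from string theory and localization}, JHEP \textbf{12} (2019), 119.

\bibitem[BDS03]{BDS}
J.~Baik, P.~Deift and E.~Strahov, \emph{Products and ratios of characteristic polynomials of random Hermitian matrices}, J. Math. Phys. \textbf{44} (2003), 3657--3670.

\bibitem[BS06]{BS}
A.~Borodin and E.~Strahov, \emph{Averages of characteristic polynomials in random matrix theory}, Comm. Pure Appl. Math. \textbf{59} (2006), 161--253.

\bibitem[CDPP25]{CDPP}
S.~M. Chester, R.~Dempsey, D.~Pramanik and S.~S. Pufu, \emph{Integral constraints for $\mathcal N=4$ super-Yang--Mills from a squashed sphere}, arXiv:2512.05189.

\bibitem[CGPWW20]{CGPWW1}
S.~M. Chester, M.~B. Green, S.~S. Pufu, Y.~Wang and C.~Wen, \emph{Modular invariance in superstring theory from $\mathcal N=4$ super-Yang--Mills}, JHEP \textbf{11} (2020), 016.

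\bibitem[CGPWW21]{CGPWW2}
S.~M. Chester, M.~B. Green, S.~S. Pufu, Y.~Wang and C.~Wen, \emph{New modular invariants in $\mathcal N=4$ super-Yang--Mills theory}, JHEP \textbf{04} (2021), 212, arXiv:2008.02713.

\bibitem[Che20]{Ch}
S.~M. Chester, \emph{Genus-2 holographic correlator on $AdS_5\times S^5$ from localization}, JHEP \textbf{04} (2020), 193.

\bibitem[CP21]{CP}
S.~M. Chester and S.~S. Pufu, \emph{Far beyond the planar limit in strongly-coupled $\mathcal N=4$ SYM}, JHEP \textbf{01} (2021), 103, arXiv:2003.08412.

\bibitem[DGW21]{DGW}
D.~Dorigoni, M.~B. Green and C.~Wen, \emph{Exact properties of an integrated correlator in $\mathcal N=4$ $SU(N)$ SYM}, JHEP \textbf{05} (2021), 089, arXiv:2102.09537.

\bibitem[HH12]{HH}
N.~Hama and K.~Hosomichi, \emph{Seiberg--Witten theories on ellipsoids}, JHEP \textbf{09} (2012), 033.

\bibitem[LF26]{LF}
B.~Le~Floch, \emph{Convergence of Nekrasov instanton sum with adjoint matter}, arXiv:2602.19425.

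\bibitem[LP82]{LP}
P.~D. Lax and R.~S. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. \textbf{46} (1982), 280--350.

\bibitem[Meh04]{Me}
M.~L. Mehta, \emph{Random matrices}, third ed., Elsevier/Academic Press, Amsterdam, 2004.

\bibitem[MNT21]{MNT}
J.~A. Minahan, U.~Naseer and C.~Thull, \emph{Conformal field theories on deformed spheres, anomalies, and supersymmetry}, SciPost Phys. \textbf{10} (2021), 063, arXiv:2012.01781.

\bibitem[Nek03]{Nek}
N.~A. Nekrasov, \emph{Seiberg--Witten prepotential from instanton counting}, Adv. Theor. Math. Phys. \textbf{7} (2003), 831--864.

\bibitem[NY05]{NY}
H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005), 313--355.

\bibitem[OP12]{OP}
T.~Okuda and V.~Pestun, \emph{On the instantons and the hypermultiplet mass of $\mathcal N=2^*$ super Yang--Mills on $S^4$}, JHEP \textbf{03} (2012), 017.

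\bibitem[Pes12]{Pe}
V.~Pestun, \emph{Localization of gauge theory on a four-sphere and supersymmetric Wilson loops}, Comm. Math. Phys. \textbf{313} (2012), 71--129.

\bibitem[ZZ96]{ZZ}
A.~B. Zamolodchikov and Al.~B. Zamolodchikov, \emph{Conformal bootstrap in Liouville field theory}, Nuclear Phys. B \textbf{477} (1996), 577--605.

\end{thebibliography}

\end{document}
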